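# A Short Proof of Univalence for Double Categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** A double category has two classes of morphisms, related by squares. Van der Weide, Rasekh, Ahrens, and North proved that the bicategory of univalent pseudo double categories, lax double functors, and transformations is univalent. Their proof uses a tower of displayed bicategories over the bicategory of univalent categories. We prove the same theorem from basic facts about Σ-types and identity types. The argument shows only that certain data are unique, so it never has to construct an inverse or verify a coherence law. It also yields the known characterizations of invertible 2-cells and of adjoint equivalences.

## 1 Introduction

Double categories [5] describe objects that admit two kinds of morphisms, such as sets with functions and spans. Their theory is organized by the bicategory $\mathsf{DoubleCat}$ of double categories, lax double functors, and transformations. In univalent foundations, one wants the identities in this bicategory to be its equivalences. Van der Weide, Rasekh, Ahrens, and North defined *univalent* double categories and, taking these as the objects, proved the following [15, Theorem 5.15].

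**Theorem.** *The bicategory $\mathsf{DoubleCat}$ is univalent. That is, identities of lax double functors correspond to invertible transformations, and identities of univalent double categories correspond to adjoint equivalences.*

Their proof starts from the univalence of the bicategory of univalent categories and adds the remaining structure through six displayed bicategories. In each layer, identities are compared with displayed invertible 2-cells and with displayed adjoint equivalences. The layers are then assembled using the theory of total bicategories, products, and full subbicategories from [1].

In this paper we give a proof that needs none of these ingredients. It has three steps.

1. A pointwise invertible transformation $F \Rightarrow G$ has one field for each piece of data of $G$, and that field determines the piece. This gives local univalence.
2. Local univalence turns the unit and counit of an adjoint equivalence into identities $F\cdot G=\mathsf{id}$ and $G\cdot F=\mathsf{id}$. It follows that $F$ is an *isomorphism*: it is an equivalence on each sort of cell, and its comparison squares are invertible.
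3. An isomorphism $A \to B$ has one field for each piece of data of $B$, and that field determines the piece. This gives global univalence.

Two things keep the proof short. First, the inverse, unit, and counit of an adjoint equivalence are discarded in step 2, before we examine the structure of $B$. Second, "determines" only means that there is *at most one* choice. We never show that a choice exists, so we never transfer structure along an equivalence or check that the result satisfies a law.

### 1.1 Univalent Foundations

We work in Martin-Löf type theory with the univalence axiom, and hence with function extensionality. We fix a universe $\mathcal U$. Composition is written in diagrammatic order as $f\cdot g$, while $GFa$ means $G(F(a))$. A *predicate* is a family of propositions. We use the following standard facts; see [13, Chapters 3 and 4] and [9, Chapter 11].

- **(S1)** Propositions are closed under $\Pi$ and $\Sigma$. To show that a type is a proposition, one may assume that it has an element.
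- **(S2)** The types $\sum_y (x=y)$ and $\sum_y (y=x)$ are contractible. By the univalence axiom, so is $\sum_{Y:\mathcal U}(X\simeq Y)$ for $X:\mathcal U$.
- **(S3)** Given an equivalence $e:I\to J$ and maps $f_i:X(i)\to Y(e\,i)$, the induced map $\sum_i X(i)\to\sum_j Y(j)$ is an equivalence if and only if every $f_i$ is.
- **(S4)** If $\sum_y R(y)$ is a proposition, then every family of maps $(x=y)\to R(y)$, indexed by $y$, consists of equivalences. This is the fundamental theorem of identity types.

### 1.2 Related Work

The theorem and the definitions are due to [15]. They are reviewed in [8], and we know of no other proof. Displayed bicategories are also used to prove the analogous theorems for monoidal categories [16] and enriched categories [14]. The authors of [16] report that, in their experience, the monoidal case was feasible only with displayed methods. Ahrens, North, Shulman, and Tsementzis [3] prove a general univalence principle for structures whose operations are encoded by relations. Applying it to $\mathsf{DoubleCat}$ would require a translation of the objects and the equivalences, and we do not use it.

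The closest model for our argument is the proof for ordinary categories by Ahrens, Kapulkin, and Shulman [2, Section 6], which also passes from equivalences to isomorphisms to identities. Pairing the fields of a structure with the fields of an isomorphism is the usual way to prove structure identity principles [4], [9, Section 11.6]. The use of (S4) in its form for propositions appears in work of Sterling [11] and Szilvasy [12]. Lemma 4.1 is known from [1]. That an adjoint equivalence has invertible comparison squares is an instance of Kelly's doctrinal adjunction [7], although we prove it by the familiar two-out-of-six argument. Our contribution is to show that these elementary ideas, used in the order above, suffice for the whole theorem.

### 1.3 Computer Formalization

The proof in [15] is checked in the UniMath library, which also contains the univalence proofs for the individual layers. The proof below is written out in full, but it has not been checked by computer.

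### 1.4 Synopsis

Section 2 describes the cells of $\mathsf{DoubleCat}$. Section 3 contains three uniqueness lemmas, and Section 4 recalls univalent bicategories. We prove the theorem in Section 5. In Section 6 we read off the characterizations of invertible 2-cells and adjoint equivalences.

## 2 Double Categories

In this section we list the fields of a double category, a lax double functor, and a transformation. The numbering anticipates the proof, in which (D$i$) is paired with (F$i$).

**Definition 2.1.** A **univalent double category** $A$ consists of the following data (D) and properties (P).

- **(D1)** Four **sorts** with values in $\mathcal U$: a type $\mathsf{Ob}$ of objects; types $\mathsf{Ver}(x,y)$ and $\mathsf{Hor}(x,y)$ of vertical and horizontal morphisms; and types $\mathsf{Sq}(h,k;u,v)$ of squares with top $h:\mathsf{Hor}(x,y)$, bottom $k:\mathsf{Hor}(x',y')$, and sides $u:\mathsf{Ver}(x,x')$ and $v:\mathsf{Ver}(y,y')$.
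- **(P1)** The types $\mathsf{Ver}(x,y)$ and $\mathsf{Sq}(h,k;u,v)$ are sets.
- **(D2)** Identities $\mathsf{id}_x$ and composites $u\cdot u'$ of vertical morphisms; identity squares $\mathsf{id}_h:\mathsf{Sq}(h,h;\mathsf{id}_x,\mathsf{id}_y)$; and composites $s\cdot s':\mathsf{Sq}(h,l;u\cdot u',v\cdot v')$ of squares $s:\mathsf{Sq}(h,k;u,v)$ and $s':\mathsf{Sq}(k,l;u',v')$.

A **globular** square $h\to k$ is an element of $\mathsf{Sq}(h,k;\mathsf{id}_x,\mathsf{id}_y)$. The sorts define three graphs, which (D2) equips with identities and composition.

| | Objects | Morphisms |
|---|---|---|
| $A_0$ | objects $x$ | vertical morphisms $u$ |
| $A_1$ | horizontal morphisms $(x,y,h)$ | squares with their sides, $(u,v,s)$ |
| $A_2$ | composable pairs $(x,y,z,h,k)$ | pairs of squares sharing a side $v$, $(u,v,w,s,t)$ |

We abbreviate these tuples to $h$, $s$, $(h,k)$, and $(s,t)$. *Equality and invertibility of squares always refer to $A_1$.* The remaining fields are as follows.

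- **(P2)** $A_0$ and $A_1$ are categories. The canonical map from $x=y$ to isomorphisms $x\cong y$ in $A_0$ is an equivalence. For $h,k:\mathsf{Hor}(x,y)$, the canonical map from $h=k$ to invertible globular squares $h\to k$ is an equivalence.
- **(D3)** Horizontal identities $m(x):\mathsf{Hor}(x,x)$ and horizontal composites $m(h,k):\mathsf{Hor}(x,z)$, the latter also written $h\odot k$.
- **(D4)** For each morphism $f:a\to b$ of $A_0$ or $A_2$, a square $m(f)$ with top $m(a)$ and bottom $m(b)$. Its sides are $u,u$ if $f=u$, and $u,w$ if $f=(u,v,w,s,t)$. We write $s\odot t$ for $m(s,t)$.
- **(P4)** The maps $m:A_0\to A_1$ and $m:A_2\to A_1$ are functors.
- **(D5)** Globular squares
$$\lambda_h:m(x)\odot h\to h,\qquad \rho_h:h\odot m(y)\to h,\qquad \alpha_{h,k,l}:h\odot(k\odot l)\to(h\odot k)\odot l.$$
- **(P5)** These squares are invertible and natural, and they satisfy the triangle and pentagon equations.

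Each field (P$i$) is a proposition. This is all that we need to know about (P5).

**Remark 2.2.** In [15], the laws for squares are dependent equalities $s=_*s'$ over paths $u=u'$ and $v=v'$. Vertical morphisms form sets, so these paths are unique, and $s=_*s'$ holds if and only if $(u,v,s)=(u',v',s')$. Stating the laws in $A_1$ therefore does not change them. For the same reason, the map $s\mapsto(u,v,s)$ is injective, and two parallel morphisms of $A_2$ are equal when their corresponding squares are equal in $A_1$. In particular, $A_2$ is a category.

If $(u,v,s)$ is invertible in $A_1$, then the sides of its inverse are inverse to $u$ and $v$. By uniqueness of inverses, we may transport that square to any chosen inverses of $u$ and $v$. Hence invertibility in $A_1$ agrees with the displayed notion of [15, Definition 3.8]. It also follows that $(s,t)$ is invertible in $A_2$ whenever $s$ and $t$ are invertible, and then so is $s\odot t$ by (P4).

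**Definition 2.3.** A **lax double functor** $F:A\to B$ consists of the following.

- **(F1)** A map on each sort: $\mathsf{Ob}_A\to\mathsf{Ob}_B$, $\mathsf{Ver}(x,y)\to\mathsf{Ver}(Fx,Fy)$, $\mathsf{Hor}(x,y)\to\mathsf{Hor}(Fx,Fy)$, and $\mathsf{Sq}(h,k;u,v)\to\mathsf{Sq}(Fh,Fk;Fu,Fv)$.
- **(F2)** The laws $\mathsf{id}_{Fa}=F(\mathsf{id}_a)$ and $Ff\cdot Fg=F(f\cdot g)$, for $A_0$ and for $A_1$.
- **(F3)** A globular **comparison square** $\varphi^F_a:m(Fa)\to F(m\,a)$ for each object $a$ of $A_0$ or $A_2$.
- **(F4)** The law $m(Ff)\cdot\varphi_b=\varphi_a\cdot F(m\,f)$ for each $f:a\to b$ in $A_0$ or $A_2$.
- **(F5)** The laws
$$\begin{aligned}
\lambda_{Fh}&=(\varphi_x\odot\mathsf{id})\cdot\varphi_{m(x),h}\cdot F(\lambda_h),\\
\rho_{Fh}&=(\mathsf{id}\odot\varphi_y)\cdot\varphi_{h,m(y)}\cdot F(\rho_h),\\
\alpha_{Fh,Fk,Fl}\cdot(\varphi_{h,k}\odot\mathsf{id})\cdot\varphi_{h\odot k,l}&=(\mathsf{id}\odot\varphi_{k,l})\cdot\varphi_{h,k\odot l}\cdot F(\alpha_{h,k,l}).
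\end{aligned}$$

We call $F$ **strong** if every $\varphi_a$ is invertible.

**Definition 2.4.** For $F,G:A\to B$, a **transformation** $\tau:F\Rightarrow G$ consists of the following.

- **(T1)** Components $\tau_x:\mathsf{Ver}(Fx,Gx)$ and $\tau_h:\mathsf{Sq}(Fh,Gh;\tau_x,\tau_y)$. We put $\tau_{(h,k)}=(\tau_h,\tau_k)$.
- **(T2)** The law $\tau_a\cdot Gf=Ff\cdot\tau_b$ for each $f:a\to b$ in $A_0$ or $A_1$.
- **(T3)** The law $m(\tau_a)\cdot\varphi^G_a=\varphi^F_a\cdot\tau_{m(a)}$ for each object $a$ of $A_0$ or $A_2$.

We call $\tau$ **pointwise invertible** if all $\tau_x$ and $\tau_h$ are invertible.

**Definition 2.5.** The bicategory $\mathsf{DoubleCat}$ has the objects, 1-cells, and 2-cells of Definitions 2.1, 2.3, and 2.4. Identities and vertical composites of transformations are formed componentwise. Identities and composites of lax double functors are formed sort by sort, with comparison squares
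$$\varphi^{\mathsf{id}}_a=\mathsf{id}_{m(a)},\qquad \varphi^{F\cdot G}_a=\varphi^G_{Fa}\cdot G(\varphi^F_a).\tag{1}$$
Whiskering is as for natural transformations, and the unitors and associators have identity components.

This is the classical bicategory of [6] and [10, Section 6], with univalent objects. It is also what [15, Definition 5.14] unfolds to, up to the order of the fields and the rephrasing in Remark 2.2. For instance, the fields (D1) to (P2) describe a univalent category with a univalent 2-sided displayed category over it.

## 3 Uniquely Determined Data

Our first lemma explains why uniqueness is enough. It lets us replace "equivalence" by any necessary condition, without proving that the condition is sufficient.

**Lemma 3.1.** *Let $x:X$, and let $M(y)$ be a type for each $y:X$. Let $E$ and $R$ be predicates on the types $M(y)$ such that $E$ implies $R$, and let*
$$j_y:(x=y)\to\textstyle\sum_{f:M(y)}E(f)$$
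*be a family of maps. If $\sum_y\sum_{f:M(y)}R(f)$ is a proposition, then every $j_y$ is an equivalence, and $R$ implies $E$.*

*Proof.* Let $i_y:\sum_f E(f)\to\sum_f R(f)$ be the inclusion. By (S4), the composite of $j_y$ and $i_y$ is an equivalence. So $i_y$ has a section, which shows that $R$ implies $E$. Since both are predicates, $i_y$ is an equivalence, and hence so is $j_y$. ∎

A type given by a list of fields is an iterated Σ-type. Up to equivalence, we may reorder and group the fields, provided that each field stays after those that it mentions. By (S1), the type is a proposition if we can arrange its fields into successive **blocks**, each of which is a proposition for every value of the earlier blocks. Most of our blocks consist of a function and a condition on its values, and the next lemma lets us treat one value at a time.

**Lemma 3.2.** *Let $e:I\to J$ be an equivalence, let $Y$ be a family over $J$, and let $R_i$ be a family over $Y(e\,i)$ for each $i:I$. If each $\sum_{y:Y(e\,i)}R_i(y)$ is a proposition, then so is*
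$$\textstyle\sum_{b:\prod_j Y(j)}\ \prod_i R_i(b(e\,i)).$$

*Proof.* Precomposition with $e$ is an equivalence $\prod_jY(j)\to\prod_iY(e\,i)$. By (S3), the type is equivalent to $\sum_{c:\prod_iY(e\,i)}\prod_iR_i(c\,i)$, and hence to $\prod_i\sum_yR_i(y)$. This is a product of propositions. ∎

The last lemma deals with the single values.

**Lemma 3.3.** *Given the fields (D1) to (P2) of a univalent double category, the following types are propositions.*

- *(a) The type of vertical morphisms, or of squares, $s$ with a given boundary such that $c\cdot s\cdot d=r$. Here $r$ is given, and $c,d$ are given and invertible. Either of $c,d$ may be absent; if both are absent, only (D1) and (P1) are needed.*
- *(b) For a given object $x$, the type of objects $x'$ with an isomorphism $x\cong x'$.*
- *(c) For given $h:\mathsf{Hor}(x,y)$, $u:x\cong x'$, and $v:y\cong y'$, the type of $k:\mathsf{Hor}(x',y')$ with an invertible square in $\mathsf{Sq}(h,k;u,v)$.*
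- *(d) For given $h:\mathsf{Hor}(x,y)$, the type of $k:\mathsf{Hor}(x,y)$ with an invertible globular square $k\to h$.*

*Proof.* The type in (a) is a fiber of the map of sets $s\mapsto c\cdot s\cdot d$. This map is injective, because $c$ and $d$ can be cancelled and $s\mapsto(u,v,s)$ is injective. By (P2), the types in (b) and (d) are equivalent to $\sum_{x'}(x=x')$ and $\sum_k(k=h)$, so (S2) applies. For (c), part (b) lets us assume that $(x',u)$ is $(x,\mathsf{id})$ and $(y',v)$ is $(y,\mathsf{id})$. The type is then equivalent to $\sum_k(h=k)$ by (P2). ∎

## 4 A Recap on Univalent Bicategories

We follow the definitions of [1]. The 2-cells of a bicategory form sets, so invertibility of a 2-cell is a proposition. An **adjoint equivalence structure** on $f:a\to b$ consists of a 1-cell $g:b\to a$ and invertible 2-cells $\eta:\mathsf{id}_a\Rightarrow f\cdot g$ and $\varepsilon:g\cdot f\Rightarrow\mathsf{id}_b$ satisfying the two triangle equations.

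A bicategory is **locally univalent** if the canonical maps from $f=g$ to invertible 2-cells $f\Rightarrow g$ are equivalences. It is **globally univalent** if the canonical maps from $a=b$ to adjoint equivalences $a\to b$ are equivalences. It is **univalent** if both conditions hold. We need one general fact, whose proof we include.

**Lemma 4.1.** *In a locally univalent bicategory, the type of adjoint equivalence structures on a 1-cell $f:a\to b$ is a proposition.*

*Proof.* We may assume that $f$ has one such structure, with inverse $g_0$. For every object $c$, the functor $f\cdot(-):\hom(b,c)\to\hom(a,c)$ is then inverse to $g_0\cdot(-)$ up to natural isomorphism. So it is faithful and, by local univalence, an equivalence on objects.

Take $g$ and the invertible 2-cell $\eta$ as the first block. By local univalence it is equivalent to $\sum_g(\mathsf{id}_a=f\cdot g)$, which is contractible because $f\cdot(-)$ is an equivalence on objects. Take $\varepsilon$ and the triangle equation for $f$ as the second block. That equation says that the composite
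$$f\cong\mathsf{id}_a\cdot f\xRightarrow{\ \eta\triangleright f\ }(f\cdot g)\cdot f\cong f\cdot(g\cdot f)\xRightarrow{\ f\triangleleft\varepsilon\ }f\cdot\mathsf{id}_b\cong f$$
is the identity. It determines $f\triangleleft\varepsilon$, since the other factors are invertible, and hence it determines $\varepsilon$ by faithfulness. The remaining fields are propositions. ∎

## 5 The Bicategory of Double Categories Is Univalent

We now carry out the three steps from the introduction.

### 5.1 Local Univalence

**Proposition 5.1.** *$\mathsf{DoubleCat}$ is locally univalent.*

*Proof.* Fix $F:A\to B$. Invertible transformations are pointwise invertible, because transformations compose componentwise. By Lemma 3.1, it suffices to show that the type of pairs of a lax double functor $G:A\to B$ and a pointwise invertible $\tau:F\Rightarrow G$ is a proposition. We arrange its fields in the following blocks.

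| Field of $G$ | Fields of $\tau$ | Part of Lemma 3.3 |
|---|---|---|
| $Gx$ | $\tau_x$ and its invertibility | (b) |
| $Gh$ | $\tau_h$ and its invertibility | (c) |
| $Gu$ | $\tau_x\cdot Gu=Fu\cdot\tau_{x'}$ | (a), with $c=\tau_x$ |
| $Gs$ | $\tau_h\cdot Gs=Fs\cdot\tau_k$ | (a), with $c=\tau_h$ |
| $\varphi^G_a$ | $m(\tau_a)\cdot\varphi^G_a=\varphi^F_a\cdot\tau_{m(a)}$ | (a), with $c=m(\tau_a)$ |

No row mentions a field from a later row. Each row is a proposition, by Lemma 3.2 with $e$ the identity and the indicated part of Lemma 3.3 for $B$. In the last row, $m(\tau_a)$ is invertible by Remark 2.2 and (P4). The only fields left are the laws (F2), (F4), and (F5) of $G$, which are propositions. ∎

### 5.2 Adjoint Equivalences and Isomorphisms

**Definition 5.2.** A lax double functor is an **isomorphism** if it is strong and all the maps in (F1) are equivalences of types.

This is a predicate, and it does not mention an inverse functor.

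To treat the four sorts at once, we call a **shape** any finite list of variables, each ranging over a sort whose indices are earlier variables of the list. An example is $(x,y:\mathsf{Ob},\ h:\mathsf{Hor}(x,y))$. The indices of each sort in (D1) form a shape, and so do the arguments of each operation in (D2) to (D5). A shape $\Gamma$ determines an iterated Σ-type $\Gamma(A)$. Applying (F1) to each variable gives a map $\Gamma(F):\Gamma(A)\to\Gamma(B)$, and this assignment preserves identities and composites. Induction on the length of $\Gamma$, using (S3), gives the following.

$(\ast)$ *If the maps in (F1) are equivalences for the sorts occurring in $\Gamma$, then $\Gamma(F)$ is an equivalence.*

**Proposition 5.3.** *Every adjoint equivalence $F:A\to B$ in $\mathsf{DoubleCat}$ is an isomorphism.*

*Proof.* Let $G$ be the inverse of $F$. By Proposition 5.1, the unit and counit give identities of lax double functors
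$$F\cdot G=\mathsf{id}_A,\qquad G\cdot F=\mathsf{id}_B.\tag{2}$$
So for every shape $\Gamma$, the map $\Gamma(F)$ is an equivalence with inverse $\Gamma(G)$. Each sort is a family over the shape of its indices, and its total type is the shape with one more variable. Applying (S3) to these two shapes shows that the maps in (F1) are equivalences.

It remains to show that $F$ is strong. Identity functors are strong and reflect invertibility of squares. By (2), the same holds for $F\cdot G$ and $G\cdot F$. For an object $a$ of $A_0$ or $A_2$, consider
$$m(FGFa)\xrightarrow{\ p\ }F\,m(GFa)\xrightarrow{\ q\ }FG\,m(Fa)\xrightarrow{\ r\ }FGF\,m(a),$$
where $p=\varphi^F_{GFa}$, $q=F(\varphi^G_{Fa})$, and $r=FG(\varphi^F_a)$. By (1) and (F2),
$$p\cdot q=\varphi^{G\cdot F}_{Fa}\qquad\text{and}\qquad q\cdot r=F(\varphi^{F\cdot G}_a),$$
and both are invertible. Thus $q$ has a left and a right inverse, so it is invertible, and therefore so is $r$. Finally, $r$ is the image of $\varphi^F_a$ under $G\cdot F$, so $\varphi^F_a$ is invertible. ∎

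### 5.3 Global Univalence

**Proposition 5.4.** *Let $A$ be a univalent double category. The type of pairs of a univalent double category $B$ and an isomorphism $F:A\to B$ is a proposition.*

*Proof.* We go through the fields of $B$ in the order of Definition 2.1. Each property (P$i$) is a block by itself, and it is a proposition. Each single sort or operation in (D$i$) forms a block with the corresponding field of (F$i$). For $i=1$ and $i=3$, the block also contains the proof that this field is an equivalence or is invertible, respectively. These blocks exhaust the fields, and Definition 2.3 shows that none of them mentions a later block.

Every such pair has the form in Lemma 3.2. Indeed, the field of $B$ is a function on $\Gamma(B)$, where $\Gamma$ is the shape of its arguments. The field of $F$ is indexed by $\gamma:\Gamma(A)$, and it mentions that function only through its value at $\Gamma(F)(\gamma)$. The sorts in $\Gamma$ belong to earlier blocks, so $e=\Gamma(F)$ is an equivalence by $(\ast)$. We are left to show that the following types, each describing a single value, are propositions.

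1. *Sorts.* A type $Y:\mathcal U$ with an equivalence $X\simeq Y$, where $X$ is the value of the same sort of $A$ at $\gamma$. This is (S2).
2. *Vertical identities and composites.* A vertical morphism or square, with given boundary, that equals $F(\mathsf{id}_a)$ or $F(f\cdot g)$, respectively. This is Lemma 3.3(a) with $c$ and $d$ absent, which needs only (D1) and (P1). After these blocks comes (P2), so from now on all of Lemma 3.3 applies to $B$.
3. *The operations $m$ on objects.* A horizontal morphism $k$ with an invertible globular square $k\to F(m\,a)$. This is Lemma 3.3(d).
4. *The operations $m$ on morphisms.* A square $s$, with given boundary, such that $s\cdot\varphi_b=\varphi_a\cdot F(m\,f)$. This is Lemma 3.3(a) with $d=\varphi_b$.
5. *Unitors and associator.* A globular square $s$, with given top and bottom, that satisfies the corresponding law in (F5). The right-hand side $r$ of that law involves only $A$ and earlier blocks. For the unitors the law reads $s=r$. For the associator it reads $s\cdot d=r$ with $d=(\varphi_{h,k}\odot\mathsf{id})\cdot\varphi_{h\odot k,l}$, which is invertible by Remark 2.2 and the earlier block (P4). In all three cases, Lemma 3.3(a) applies. ∎

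**Theorem 5.5.** *The bicategory $\mathsf{DoubleCat}$ is locally and globally univalent.*

*Proof.* Local univalence is Proposition 5.1. By Lemma 4.1, being an adjoint equivalence is therefore a predicate $E$ on lax double functors. By Proposition 5.3, it implies the predicate $R$ of being an isomorphism. Fix $A$, and let $M(B)$ be the type of lax double functors $A\to B$. By Proposition 5.4 and Lemma 3.1, the canonical map from $A=B$ to adjoint equivalences $A\to B$ is an equivalence for every $B$. ∎

## 6 Equivalences of Double Categories

So far we have used only the first conclusion of Lemma 3.1. The second one says that our necessary conditions are also sufficient. This recovers [15, Theorems 7.1 and 7.3], which are proved there by another pass through the layers.

**Corollary 6.1.** *A 2-cell of $\mathsf{DoubleCat}$ is invertible if and only if it is pointwise invertible.*

*Proof.* Use the second conclusion of Lemma 3.1 in the proof of Proposition 5.1. ∎

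Following [15], let $\mathsf{TwoSidedDisp}$ be the bicategory obtained by keeping only (D1) to (P2) for objects, (F1) and (F2) for 1-cells, and (T1) and (T2) for 2-cells.

**Corollary 6.2.** *For a lax double functor $F$ between univalent double categories, the following are equivalent.*

- *(a) $F$ is an adjoint equivalence in $\mathsf{DoubleCat}$.*
- *(b) $F$ is strong and is an adjoint equivalence in $\mathsf{TwoSidedDisp}$.*
- *(c) $F$ is an isomorphism.*

*Proof.* Assume (a). Then $F$ is strong by Proposition 5.3, and forgetting fields gives an adjoint equivalence in $\mathsf{TwoSidedDisp}$. So (b) holds.

Assume (b). The proof of Proposition 5.1, without the last row of the table, shows that $\mathsf{TwoSidedDisp}$ is locally univalent. The first paragraph of the proof of Proposition 5.3 then applies in that bicategory, and it shows that the maps in (F1) are equivalences. So (c) holds.

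Finally, (c) implies (a) by the second conclusion of Lemma 3.1 in the proof of Theorem 5.5. ∎

## 7 Conclusion

We proved that $\mathsf{DoubleCat}$ is univalent by applying one observation twice: a pointwise invertible transformation determines its target field by field, and so does an isomorphism of double categories. Local univalence connects the two applications, because it turns adjoint equivalences into isomorphisms. The proof uses neither displayed bicategories nor the univalence of the bicategory of univalent categories.

The argument also shows which hypotheses matter. The univalence axiom determines the sorts, the conditions in (P2) determine data valued in objects and horizontal morphisms, and cancellation determines everything else. The triangle and pentagon equations of a double category play no role, and neither do the naturality and invertibility of its unitors and associator.
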